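\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\tp}{\mathrm{tp}}

\title{The Generic Type of the Free Group via Exponent Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Sklinos' theorem that, in $F_\omega$, a primitive element forks with every member of an infinite independent set of generics. A congruence between exponent sums replaces both Perin's theorem on elementary subgroups and Whitehead's theory. The same device shows that the primitives are not uniformly definable, that the generic type is not isolated, and that $\aleph_1$-homogeneity fails in uncountable free groups.
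\end{abstract}

\section{Introduction}
The theory of non abelian free groups has a single generic type $p_0$ over the empty set, namely the type of a primitive element. Pillay \cite{Pil09} proved that its weight is infinite, and asked whether one can see this inside $F_\omega$. Sklinos \cite{Skl11} showed that one can: $F_\omega$ contains an infinite independent set of realizations of $p_0$, all of which fork with the same primitive element. This is the main theorem of \cite{Skl11}, and our purpose is to give it a simpler proof (Theorem \ref{Main}).

The difficulty is to establish forking. In \cite{Pil09} and \cite{Skl11} this comes down to showing that words such as $e_1^3\cdots e_n^3e_{n+1}^2$ do not realize $p_0$. By Whitehead's theorem these words are not primitive, and by a theorem of Pillay every realization of $p_0$ in a free group is primitive. The latter rests on Perin's deep result \cite{Per11} that elementary subgroups of finite rank free groups are free factors. Br\"uck \cite{Bru16} later gave another proof of infinite weight using hyperbolic towers, and extended Sklinos' method to other types using Whitehead graphs.

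We need none of these tools. We choose the witnesses so that each is congruent to the given primitive modulo some integer, and we check from the definition that such a congruence yields a dividing formula. For abelian groups it is well known that congruences to coprime moduli obstruct strong stability (see \cite[Fact 4.1]{HP19}). Our observation is that this idea works in the free group, because congruence there is a union of definable relations. The only deep results that remain are Sela's two theorems, which are needed to speak of the theory and its generic type at all.

The rest of this section fixes notation. Section \ref{NonIsol} recalls, with proof, why a basis consists of independent generics, and then treats the results of \cite{Skl11} on definability and isolation. Section \ref{Weight} contains the main theorem and its consequences. For forking and stable groups the reader may consult \cite{Pil96} and \cite{Poi01}.

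\subsection{Free Groups and Congruences}
We write $F_\kappa$ for the free group with basis $(e_i:i<\kappa)$, so that $F_n=\langle e_0,\ldots,e_{n-1}\rangle\leq F_\omega$. A member of a basis is called {\em primitive}. A basis remains a basis if one of its members $x$ is replaced by $ux^{\pm1}v$, where $u,v$ are words in the other members. We call this an {\em elementary move}.

Let $F$ be a free group and $m\geq 2$. We write $a\equiv_m b$ if $a$ and $b$ have the same image in $F/F^m[F,F]$. In terms of any basis of $F$, this says that the exponent sums of each letter in $a$ and in $b$ agree modulo $m$. Thus distinct members of a basis are never congruent, and no primitive is congruent to $1$. Homomorphisms preserve $\equiv_m$.

\begin{lemma}\label{Formula}
Suppose that $a\equiv_m b$ in $F$. Then $(a,b)$ satisfies a formula $\theta(x,y)$, without parameters, such that $F\models\theta(a',b')$ implies $a'\equiv_m b'$.
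\end{lemma}
\begin{proof}
The image of $b^{-1}a$ in the abelianization is an $m$-th power. So for a suitable $k$ we may take
\[
\theta(x,y):=\exists z\,\exists u_1v_1\ldots u_kv_k\ \bigl(x=yz^m[u_1,v_1]\cdots[u_k,v_k]\bigr).\qedhere
\]
\end{proof}

The setting for what follows is provided by \cite{Sel06} (see also \cite{KM06}) and \cite{Sel13}.

\begin{theorem}[Sela]
The chain $F_2\leq F_3\leq\cdots$ is elementary, and the common theory $T_{fg}$ of these groups is stable.
\end{theorem}

In particular $F_n\prec F_\omega$ for every $n\geq 2$.

\section{Genericity and non isolation}\label{NonIsol}
A definable subset of a stable group, or a formula defining it, is {\em generic} when the group is a finite union of its left translates. A type is {\em generic} when all its formulas are. We use the following standard properties (see \cite{Pil96}, \cite{Poi01}).

\begin{fact}\label{Stable}
In a stable group:
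\begin{itemize}
\item[(i)] a definable set or its complement is generic;
\item[(ii)] a generic type does not fork over $\emptyset$. Hence a sequence in which each term has generic type over its predecessors is an independent set over $\emptyset$.
\end{itemize}
\end{fact}

The next lemma is Poizat's observation, as recorded by Pillay in \cite[Lemma 2.6, Corollary 2.7]{Pil08}. We include their argument.

\begin{lemma}[Poizat, Pillay]\label{Poizat}
Let $n<\omega$, and let $X\subseteq F_\omega$ be definable over $F_n$. Then $X$ is generic iff $e_n\in X$.
\end{lemma}
\begin{proof}
Suppose that $F_\omega=g_1X\cup\cdots\cup g_sX$, and choose $N\geq n$ with all $g_j$ in $F_N$. Then $g_j^{-1}e_N\in X$ for some $j$. An elementary move and a permutation of the basis give an automorphism which fixes $F_n$ pointwise and takes $g_j^{-1}e_N$ to $e_n$. Hence $e_n\in X$. If $X$ is not generic, then its complement is, and so $e_n\notin X$.
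\end{proof}

Thus $\tp(e_n/F_n)$ is the only generic type over $F_n$. Taking $n=0$ we obtain $p_0=\tp(e_0)$, which is realized by every $e_n$. The main theorem needs nothing further from this section.

In \cite{Skl11}, Whitehead graphs are used to cover $F_n$ by finitely many translates of the set of non primitives. It is enough to notice that this set contains a subgroup of finite index.

\begin{lemma}\label{Even}
Let $2\leq n<\omega$ and let $\bar c$ be a tuple from $F_n$. If $\phi(x,\bar c)$ has no solution $a\equiv_2 1$ in $F_n$, then $F_\omega\models\neg\phi(e_i,\bar c)$ for all $i\geq n$.
\end{lemma}
\begin{proof}
The formula $\neg\phi(x,\bar c)$ holds on $\{a\in F_n:a\equiv_2 1\}$, a subgroup of index $2^n$. So $2^n$ of its translates cover $F_n$. The existence of such translates is a first order property of $\bar c$, so $\neg\phi(x,\bar c)$ is generic in $F_\omega$. Now apply Lemma \ref{Poizat} over $F_i$.
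\end{proof}

\begin{proposition}[Sklinos]
There are no formula $\phi(x,\bar y)$ and tuples $\bar c_n$ from $F_n$ such that, for every $n\geq2$, the solutions of $\phi(x,\bar c_n)$ in $F_n$ are exactly the primitives.
\end{proposition}
\begin{proof}
Suppose they exist. For $i<n$ we have $F_\omega\models\phi(e_i,\bar c_n)$, because $F_n\prec F_\omega$. For $i\geq n$ we have $F_\omega\models\neg\phi(e_i,\bar c_n)$, by Lemma \ref{Even}. So $\phi$ has the order property, which stability forbids.
\end{proof}

\begin{theorem}[Sklinos]\label{Isol}
No formula isolates $p_0$.
\end{theorem}
\begin{proof}
Let $\phi(x)\in p_0$. Since $F_\omega\models\phi(e_2)$, Lemma \ref{Even} gives a solution $a\equiv_2 1$ of $\phi$ in $F_2$. Take $\theta$ as in Lemma \ref{Formula} for the pair $(a,1)$. Then $\theta(x,1)$ holds of $a$ and fails of $e_0$, so $a$ does not realize $p_0$.
\end{proof}

As in \cite{Skl11}, a result of Nies \cite{Nie03} follows. Perin's theorem can be dropped from this deduction too.

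\begin{corollary}[Nies]
No model of $T_{fg}$ is prime.
\end{corollary}
\begin{proof}
A prime model embeds in $F_2$. By the Nielsen--Schreier theorem it is then isomorphic to some $F_\kappa$ with $2\leq\kappa\leq\omega$, so it realizes $p_0$. But a prime model of a countable theory realizes only isolated types.
\end{proof}

\section{Infinite Weight and Non Homogeneity}\label{Weight}
Forking and independence are taken over $\emptyset$. If $a$ forks with each member of an independent set of size $\kappa$, then by definition $\tp(a)$ has weight at least $\kappa$. Pillay's question asks for such a configuration in $F_\omega$, with $\kappa=\omega$ and all elements realizing $p_0$. We begin with a criterion for forking.

\begin{lemma}\label{Divide}
Let $a,b\in F_\omega$, with $b$ primitive. If $a\equiv_m b$ for some $m\geq 2$, then $a$ forks with $b$.
\end{lemma}
\begin{proof}
Take $\theta(x,b)\in\tp(a/b)$ as in Lemma \ref{Formula}, and a basis $(c_i:i<\omega)$ of $F_\omega$ with $c_0=b$. Permutations of a basis extend to automorphisms, so this sequence is indiscernible. For $i\neq j$ we have $c_i\not\equiv_m c_j$, and therefore
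\[
F_\omega\models\neg\exists x\,\bigl(\theta(x,c_i)\wedge\theta(x,c_j)\bigr).
\]
Hence $\theta(x,b)$ divides over $\emptyset$.
\end{proof}

The witnesses in \cite{Skl11} are the initial products of the words $e_ne_{n+1}^2$. We keep that triangular shape and change the exponents so that Lemma \ref{Divide} applies. Let $q_0=1$ and $q_{n+1}=q_n(q_n+1)$, so that the numbers $q_n+1$ form Sylvester's sequence $2,3,7,43,\ldots$. Put
\[
d_n=e_ne_{n+1}^{-(q_n+1)},\qquad
b_n=d_0^{q_0}d_1^{q_1}\cdots d_{n-1}^{q_{n-1}}\,d_n^{-1}.
\]
For instance, $b_0=e_1^2e_0^{-1}\equiv_2e_0$ and $b_1=e_0e_1^{-2}e_2^3e_1^{-1}\equiv_3e_0$.

\begin{lemma}\label{Words}
For every $n<\omega$:
\begin{itemize}
\item[(i)] some automorphism of $F_\omega$ takes $(e_0,\ldots,e_n)$ to $(b_0,\ldots,b_n)$;
\item[(ii)] $e_0\equiv_{q_n+1}b_n$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) In the standard basis, replace $e_i$ by $d_i$ successively for $i=0,\ldots,n$. Then replace $d_i$ by $b_i$ successively for $i=n,\ldots,0$. Each step is an elementary move, so $(b_0,\ldots,b_n,e_{n+1},e_{n+2},\ldots)$ is a basis.

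(ii) In the abelianization, written additively, $q_id_i=q_ie_i-q_{i+1}e_{i+1}$. The sum over $i<n$ telescopes, and we get
\[
b_n=(e_0-q_ne_n)-d_n=e_0+(q_n+1)(e_{n+1}-e_n).\qedhere
\]
\end{proof}

The main theorem is now immediate.

\begin{theorem}[Sklinos]\label{Main}
In $F_\omega$, the set $\{b_n:n<\omega\}$ is an independent set of realizations of $p_0$, and $e_0$ forks with every $b_n$. In particular, $p_0$ has infinite weight.
\end{theorem}
\begin{proof}
By Lemma \ref{Poizat}, $\tp(e_n/e_0,\ldots,e_{n-1})$ is generic. By Lemma \ref{Words}(i), so is $\tp(b_n/b_0,\ldots,b_{n-1})$. Hence the $b_n$ realize $p_0$, and they are independent by Fact \ref{Stable}(ii). Each $b_n$ is primitive and congruent to $e_0$ modulo $q_n+1\geq2$, so $e_0$ forks with $b_n$ by Lemma \ref{Divide}.
\end{proof}

The same elements give the last two results of \cite{Skl11} that we consider. Both come from the following remark.
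\begin{itemize}
\item[$(*)$] If $c_0,c_1,\ldots$ are distinct members of a basis of a free group, then no element $a$ of that group satisfies $a\equiv_{q_n+1}c_n$ for all $n$.
\end{itemize}
Indeed, for large $n$ the letter $c_n$ has exponent sum $0$ in $a$.

\begin{corollary}[Sklinos]
The subgroup $H=\langle b_n:n<\omega\rangle$ is elementary in $F_\omega$ but is not a free factor. In particular, $\{b_n:n<\omega\}$ is contained in no basis of $F_\omega$.
\end{corollary}
\begin{proof}
By Lemma \ref{Words}(i), the endomorphism $e_n\mapsto b_n$ agrees with an automorphism on each finite set. So it is an elementary embedding, and its image $H$ is an elementary subgroup with basis $(b_n:n<\omega)$. If $H$ were a free factor, there would be a retraction $r:F_\omega\to H$. Lemma \ref{Words}(ii) would then give $r(e_0)\equiv_{q_n+1}b_n$ in $H$ for all $n$, against $(*)$.
\end{proof}

Proofs of the next result without stability theory are already known, and cover many relatively free groups: see Belegradek \cite{Bel12}, and Carolillo and Paolini \cite{CP23}. The one below also avoids Sela's theorems.

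\begin{proposition}[Sklinos]
If $\kappa$ is uncountable, then $F_\kappa$ is not $\aleph_1$-homogeneous.
\end{proposition}
\begin{proof}
The automorphisms of Lemma \ref{Words}(i) extend to $F_\kappa$, so the countable partial map $b_n\mapsto e_n$ is elementary in $F_\kappa$. Suppose that it has an elementary extension taking $e_0$ to some $a\in F_\kappa$. By Lemma \ref{Words}(ii) and Lemma \ref{Formula}, applied in $F_\kappa$, we get $a\equiv_{q_n+1}e_n$ for all $n<\omega$. This contradicts $(*)$.
\end{proof}

\end{document}
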